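\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ov}{\overline}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cG}{{\cal G}}
\newcommand{\cO}{{\cal O}}
\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Polynomial no-scale models with a non-singlet Goldstino\\[2mm]
for every pattern of gauge symmetry breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
\noindent
For every compact gauge group $G$ and every proper closed subgroup $H$, we
construct an $N=1$ supergravity model with a symmetric K\"ahler manifold, a
polynomial superpotential and a non-negative classical potential. Every zero
of the potential breaks supersymmetry and breaks $G$ to $H$. The gravitino mass
slides along one complex flat direction, all other physical scalars are
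massive, and the Goldstino lies entirely in gauge non-singlet multiplets.
Earlier models of this kind covered $U(1)$ factors and $SU(2)\times U(1)$, and
had branch points in field space. We also give an $SU(5)$ model with only two
adjoints and a cubic superpotential, in which any zero-energy vacuum that
breaks supersymmetry has the Standard Model gauge group. Finally, we show that
singlets are needed to exclude supersymmetric vacua, and that the flat
direction of a regular model of this kind cannot reach a point of restored
gauge symmetry at finite gravitino mass.
\end{abstract}
\vfill
\end{titlepage}

\noindent{\bf 1.}
A supergravity model for particle physics must break supersymmetry without
generating a large vacuum energy. At the classical level this is achieved by
the no-scale models [\ref{noscale},\ref{fkz}]. Their potential is non-negative,
it vanishes on a continuum of vacua with broken supersymmetry, and the gravitino
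mass varies along these vacua. In the standard examples the Goldstino belongs
to a gauge-singlet modulus.

Brignole, Feruglio and Zwirner [\ref{bfz}], following the earlier work
[\ref{bz}], showed that the Goldstino can instead have unsuppressed components
along charged fields. Their basic example has gauge group $U(1)$ and
superpotential
\be
\label{wbfz}
w=k\left(1+\sqrt{H_1H_2}\right)^2 .
\ee
They gave variants for $U(1)^2$ and $SU(2)\times U(1)$, and a $U(1)$ variant
without singlets. All these superpotentials have branch points, and in the
basic example some masses diverge at finite distance along the flat directions.
For other groups the existence of a suitable superpotential was left open.
This includes grand unification, which was singled out as the most promising
application (see also [\ref{talk}]).

As far as we know, the question has remained open. The later no-scale models
with $F$- and $D$-term breaking [\ref{dz},\ref{lz}] have fewer flat directions,
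but their Goldstino is made of neutral fermions. The classification in
[\ref{cz}] concerns shift-symmetric moduli, and the multi-field Minkowski vacua
of [\ref{enno}] do not address gauge symmetry breaking. Models in which one
field breaks both supersymmetry and a unified group are well known in global
supersymmetry [\ref{witten},\ref{global}]. They have also been considered in
supergravity [\ref{klq}], with the vacuum energy cancelled by adjusting
parameters rather than through a no-scale structure.

Here we solve the existence problem for all breaking patterns, using polynomial
superpotentials. Section~2 explains the mechanism in a toy model. Section~3
gives the general result, followed by a more economical model for $SU(5)$.
Section~4 derives two restrictions on any such construction and discusses what
remains open. The longer estimates are in the Appendix. All our statements are
classical.

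\vspace{1cm}
\noindent{\bf 2.}
We set $M_{\rm P}=1$ and $\cG=K+\log|w|^2$, and take a constant gauge kinetic
function $f_{ab}=\delta_{ab}/g^2$. The potential is $V=V_F+V_D$, with
$V_D\ge0$. We write $a\cdot b=\sum_i a_ib_i$ without complex conjugation, $|a|$
for the Euclidean norm, and $\|a\|$ for the norm in the K\"ahler metric.

Suppose that
\be
K=-3\log N+\hat K ,\qquad N=1-|z|^2 ,
\ee
where $\hat K$ depends only on other fields, whose K\"ahler-covariant
derivatives we denote by $\hat Dw$. The standard expressions for this geometry
[\ref{noscale}], recalled in part (i) of the Appendix, are
\begin{gather}
e^{-K}V_F=\frac N3\left(|\partial_zw|^2-|3w-z\cdot\partial_zw|^2\right)
+\|\hat Dw\|^2 , \label{master}\\
\cG^{z}=\frac{N}{3\ov w}\left[\,\ov{\partial_zw}
+z\,\ov{(3w-z\cdot\partial_zw)}\,\right]. \label{gdir}
\end{gather}
For $w=(1+z\cdot q)^3$, the first term in eq.~(\ref{master}) is proportional to
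$|q|^2-1$. A constant unit vector $q$ gives the usual no-scale model, and gauge
invariance forces it to be a singlet. We therefore let $q$ depend on further
charged fields, in such a way that $|q|\ge1$, with equality only on one gauge
orbit. The function $|q|^2$ is the potential of an O'Raifeartaigh model
[\ref{oraf}] with superpotential $z\cdot q$, and the flat direction of that
model will become the no-scale modulus.

As a toy model take $G=SO(m)$, with two vectors $Z,u\in\mathbb C^m$ and a
singlet $s$. With $z=(Z,s)$, let
\begin{gather}
K_0=-3\log(1-|z|^2)-2\log(1-|u|^2), \label{ktoy}\\
w_0=k\,\omega\,\ell^3 ,\qquad \omega=1-u\cdot u ,\qquad \ell=1+z\cdot q ,
\label{wtoy}\\
q=\Big(\big(1-\tfrac t2\big)\,y ,\ \lambda t\Big),\qquad y=\frac uv ,\qquad
t=y\cdot y-1 . \label{qtoy}
\end{gather}
The fields range over $|z|<1$, $|u|<1$, where $\omega\ne0$. The parameters
$k>0$, $0<v<1$ and $\lambda>1$ are arbitrary. The factor $\omega$ makes the
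$u$-dependent part of $\cG$ stationary at real $u$ when $\ell$ is held fixed,
a device used for inflation in [\ref{cklr}]. Equation~(\ref{master}) gives
\be
\label{vtoy}
V_F=k^2|\omega|^2e^{K_0}\,|\ell|^4\left(3N\delta+\|E\|^2\right),
\ee
where
\be
\label{defs}
\delta=|q|^2-1 ,\qquad E=3\,z\cdot\partial_uq+\kappa\,\ell ,\qquad
\kappa=\frac{2\ov u}{1-|u|^2}-\frac{2u}{\omega} .
\ee

To see that $\delta\ge0$, write $y=\alpha+i\beta$ with $\alpha,\beta$ real. Then
$|y|^2=1+\re t+2|\beta|^2$, and
\be
\delta=2|\beta|^2\left|1-\frac t2\right|^2
+|t|^2\left(\lambda^2+\frac{1+\re t}4\right)-(\re t)^2 .
\ee
Using also $|q|\ge\lambda|t|$, we obtain
\be
\label{dtoy}
\delta\ge\tfrac12|\beta|^2+(\lambda^2-1)|t|^2\quad(|t|\le1),
\qquad
\delta\ge\lambda^2-1\quad(|t|\ge1).
\ee
Thus $V\ge0$, and $\delta=0$ exactly when $y$ is a real unit vector $n$. At such
a point $q=(n,0)$, $\kappa=0$ and
\be
\label{eorbit}
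E=\frac3v\left[\,Z-(n\cdot Z)\,n+2\lambda\,s\,n\,\right].
\ee
The zeros of $V_F$ with $\ell\neq0$ are therefore
\be
\label{vac}
u=v\,n ,\qquad Z=x\,n ,\qquad s=0 ,\qquad x\in\mathbb C ,\quad |x|<1 .
\ee
The generators $T_a$ are real antisymmetric matrices. Hence
$Z^\dagger T_aZ=u^\dagger T_au=0$ on these configurations, and $V_D$ vanishes
too.

The unbroken group is $SO(m-1)$. The gravitino and vector boson masses are
\be
\label{masses}
m_{3/2}^2=\frac{k^2|1+x|^6}{(1-|x|^2)^3},\qquad
(m_X^2)_{ab}=2g^2\left(\frac{3|x|^2}{1-|x|^2}+\frac{2v^2}{1-v^2}\right)
T_an\cdot T_bn .
\ee
In terms of $T=(1-x)/(1+x)$ we have $m_{3/2}^2=k^2/(\re T)^3$, which takes all
positive values. Moreover $\cG^u=0$, and eq.~(\ref{gdir}) gives
$\cG^z\propto(n,0)$. The Goldstino is thus $n\cdot\tilde Z$, with no singlet
component.

This last property has a coordinate-independent counterpart. A gauge boson
couples to the chiral fermions through the matrix $g\nabla_j\xi_a^i$, where
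$\xi_a$ is its Killing vector. Its coupling to the Goldstino therefore has
strength $gQ_a$, with
\be
\label{qdef}
Q_a=\frac1{\sqrt3}\,\|\cG^j\nabla_j\xi_a\| .
\ee
In the $z$ sector the connection is
$\Gamma^i_{jl}=(\delta^i_j\ov z_l+\delta^i_l\ov z_j)/N$, so that
$n^j\nabla_j\xi_a=T_an/N$. The metric is $3/N^2$ along $n$ and $3/N$ orthogonally
to it. Hence
\be
\label{qval}
Q_a^2=\frac{|T_an|^2}{1-|x|^2}\ \ge\ |T_an|^2 .
\ee
The helicity $\pm1/2$ components of the gravitino [\ref{fayet}] keep couplings of
gauge strength even when $x$ and $v$ are small, so that $m_X\ll gM_{\rm P}$.

The model also shows how a square root such as that of eq.~(\ref{wbfz}) can
arise. If we eliminate $s$ and $y$ through
$\partial_s\ell=\partial_y\ell=0$, we find $y\cdot y=1$, $s=0$ and
$Z=(y\cdot Z)\,y$, so that
\be
\ell=1\pm\sqrt{Z\cdot Z}\, .
\ee
For $m=2$ and $H_{1,2}=Z_1\mp iZ_2$ this is $1\pm\sqrt{H_1H_2}$. The branch
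points are the places where $y$ cannot be eliminated.

Two tasks remain. We must select an arbitrary orbit of an arbitrary group. We
must also remove the zeros of eq.~(\ref{vtoy}) at $\ell=0$, where all the
$F$-terms vanish.

\vspace{1cm}
\noindent{\bf 3.}
Let $G$ be a compact Lie group and $H\ne G$ a closed subgroup. By a theorem of
Mostow and Palais [\ref{mp}], there is an orthogonal representation $R$ of $G$ on
some $\mathbb R^m$ containing a vector whose stabilizer is exactly $H$. Projecting
out the invariant subspace does not change this stabilizer. We may therefore
assume that $R$ contains no singlets and that the vector has unit length. Call
its orbit $\cO$. Part (ii) of the Appendix constructs a real $G$-invariant
polynomial $\phi\ge0$ on $\mathbb R^m$ that vanishes exactly on $\cO$, with
positive-definite Hessian in the directions normal to $\cO$.

We take $Z$ and $u$ in the complexification of $R$, which is anomaly-free, and
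two singlets $s$ and $Y$. The K\"ahler manifold is
\be
\left[\frac{SU(1,m+1)}{U(m+1)}\right]_{Z,s}\times
\left[\frac{SU(1,m)}{U(m)}\right]_u\times
\left[\frac{SU(1,1)}{U(1)}\right]_Y .
\ee
With $\omega$, $\ell$, $y$ and $t$ defined as before, the model is
\begin{gather}
K=K_0-9\log(1-|Y|^2),\qquad
w=k\,\omega\left(\ell^3+\mu\,YP^9\right), \label{model}\\
q=\Big(\big[1-\tfrac t2+\epsilon\,\phi(y)\big]\,y ,\ \lambda t\Big),\qquad
P=z\cdot z-(z\cdot q)^2 . \label{qgen}
\end{gather}
The group acts linearly, $K$ is invariant, and $w$ is an invariant polynomial.
The two integers 9 are chosen to make the estimates short. Our main result is
the following.

\medskip
{\em Fix $k>0$, $0<v<1$ and $\lambda>1$. For all sufficiently small $\epsilon>0$,
and then for all sufficiently small $\mu>0$, the model of eqs.~(\ref{model}) and
(\ref{qgen}) has these properties.
\begin{itemize}
\item[(a)] $V\ge0$ on the whole manifold. It vanishes exactly on the
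configurations (\ref{vac}) with $n\in\cO$ and $Y=0$.
\item[(b)] At each of these vacua the unbroken gauge group is conjugate to $H$
and supersymmetry is broken. The order parameters are those of
eq.~(\ref{masses}).
\item[(c)] The Goldstino is $n\cdot\tilde Z$. It lies entirely in $R$, and its
gauge couplings are those of eq.~(\ref{qval}).
\item[(d)] Apart from $x$ and the would-be Goldstone bosons, all scalars have
strictly positive squared masses.
\end{itemize}}
\medskip

The proof has two steps. Consider first $\mu=0$ and $Y=0$. Equations~(\ref{vtoy})
and (\ref{defs}) hold for any $q$. The term in $\epsilon$ raises $|q|$ on the real
unit sphere, except on $\cO$. We show in part (ii) of the Appendix that for small
$\epsilon$
\be
\label{dgen}
\delta\ \ge\ c\;{\rm dist}(y,\cO)^2\qquad\text{for all } |y|\le1/v ,
\ee
with $c>0$. Both $\phi$ and its gradient vanish on $\cO$, so $q=(n,0)$ there and
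eq.~(\ref{eorbit}) is unchanged. The zeros of $V$ with $\ell\ne0$ are then given by
eq.~(\ref{vac}) with $n\in\cO$.

Now restore $Y$ and $\mu$. The polynomial $P$ vanishes on the vacua just found.
At $\ell=0$ it equals $z\cdot z-1$, which cannot vanish for $|z|<1$. The auxiliary
field of $Y$ therefore lifts the unwanted zeros. One must still exclude negative
values of $V$ elsewhere. This is not automatic for small $\mu$, because the
unperturbed potential becomes arbitrarily small near $\ell=0$, and the manifold is
not compact. Part (iii) of the Appendix gives the required uniform estimate and
proves (a) and (d). The new term in $w$ vanishes at the vacua together with its
first two derivatives. The computations of section~2 then apply unchanged, and
give (b) and (c).

We can also evaluate the coefficient of the one-loop quadratic divergence. At a
Minkowski vacuum with vanishing $D$-terms and constant $f_{ab}$, a model with $n_c$
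chiral multiplets has [\ref{fkz}]
\be
\label{str}
{\rm Str}\,{\cal M}^2=2\left(n_c-1-\cG^iR_{i\ov\jmath}\,\cG^{\ov\jmath}\right)
m_{3/2}^2 ,\qquad
R_{i\ov\jmath}=\partial_i\partial_{\ov\jmath}\log\det K_{l\ov p}\, .
\ee
If $z$ has $d$ components, then $R_{i\ov\jmath}=\frac{d+1}3K_{i\ov\jmath}$ in that
sector, and $\cG^iR_{i\ov\jmath}\cG^{\ov\jmath}=d+1$. Here $d=m+1$ and $n_c=2m+2$, so
${\rm Str}\,{\cal M}^2=2(m-1)\,m_{3/2}^2$. As in [\ref{bfz}], the ratio to $m_{3/2}^2$
is constant along the flat direction.

The general result includes every grand-unified breaking pattern, but its
superpotential has high degree. For $SU(5)$ there is a much simpler model, if we
accept a separate branch of supersymmetric vacua. Take two traceless complex
$5\times5$ matrices $\Sigma$ and $A$, no other chiral fields, and
\begin{gather}
K=-3\log N ,\qquad N=1-\Tr\Sigma^\dagger\Sigma-\Tr A^\dagger A , \label{kgut}\\
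w=k\left[\Tr A^2+\sqrt{30}\;\Tr\Sigma A^2-\frac{2\sqrt{30}}{3v}\,\Tr A^3\right],
\label{wgut}
\end{gather}
with arbitrary $k,v>0$. The coupling $\Tr\Sigma A^2$ is that of Witten's
inverted-hierarchy model [\ref{witten}]. The singlet multiplying $\Tr A^2$ in that
model is replaced here by the supergravity compensator\footnote{With the
compensator restored, $w$ is a cubic form with vanishing Hessian, of the type
studied by Perazzo [\ref{perazzo}]. This suggested the ansatz.}.

Define $A\cdot B=\Tr AB$, $|A|^2=\Tr A^\dagger A$, and
\be
A\circ B=\sqrt{30}\left(\frac{AB+BA}2-\frac{\Tr AB}5\,{\bf 1}\right),\qquad
n=\frac{{\rm diag}\,(-2,-2,-2,3,3)}{\sqrt{30}} .
\ee
The form $A\cdot(B\circ C)$ is totally symmetric, and $n\circ n=n$. The map
$B\mapsto B\circ n$ has eigenvalues
\be
\label{eig}
\gamma=1,\quad-2,\quad3,\quad\tfrac12
\ee
on $n$, the colour octet, the weak triplet and the off-diagonal blocks,
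respectively. With $z=(\Sigma,A)$ we have $\partial_\Sigma w=k\,A\circ A$ and
$3w-z\cdot\partial_zw=k\,A\cdot A$. Equation~(\ref{master}) becomes
\begin{gather}
V_F=\frac{k^2}{3N^2}\left[J(A)
+4\left|A+\Sigma\circ A-\frac{A\circ A}v\right|^2\right], \label{vgut}\\
J(A)=|A\circ A|^2-|A\cdot A|^2=30\,\Tr A^2A^{\dagger2}-7\,|\Tr A^2|^2 .
\end{gather}
We prove in part (iv) of the Appendix that $J\ge0$. Equality holds exactly when
$A^2=0$, or when $A$ is $SU(5)$-conjugate to $a\,n$ with complex $a\ne0$. In
particular $V\ge0$.

A zero of $V$ with $A^2=0$ has $w=\partial_zw=0$ and is supersymmetric. For $A=a\,n$,
the square in eq.~(\ref{vgut}) vanishes when $\Sigma\circ n=(a/v-1)\,n$. None of the
eigenvalues (\ref{eig}) is zero, so the solutions are
\be
\label{vacgut}
\Sigma=x\,n ,\qquad A=v(1+x)\,n .
\ee
They are $D$-flat. With $T=(1-x)/(1+x)$ we find $w=kv^2(1+x)^3/3$ and
$N=|1+x|^2(\re T-v^2)$. The vacua thus fill the half-plane $\re T>v^2$, and
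\be
m_{3/2}^2=\frac{k^2v^4}{9\,(\re T-v^2)^3} .
\ee
We conclude that {\em every zero of $V$ with broken supersymmetry breaks $SU(5)$
exactly to $SU(3)\times SU(2)\times U(1)$}. By eq.~(\ref{gdir}), the Goldstino
points along $(n,v\,n)$, which is tangent to the flat direction.

There are no other massless physical scalars. Indeed, write
$A=a\,(n+\sum_{\gamma\ne1}B_\gamma)$, with $B_\gamma$ in the eigenspaces (\ref{eig}).
To second order,
\be
J=|a|^4\sum_{\gamma\ne1}\left[4\gamma^2|B_\gamma|^2
+2(\gamma-1)\,\re(B_\gamma\cdot B_\gamma)\right].
\ee
The terms with $\gamma=-2$ and $\gamma=3$ are positive definite. The term with
$\gamma=1/2$ vanishes only for Hermitian $B_\gamma$, that is, along the twelve gauge
directions. For a given fluctuation of $A$, the square in eq.~(\ref{vgut}) vanishes
at this order for just one fluctuation of $\Sigma$. The null directions are
therefore the gauge directions and $x$.

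Quark, lepton and Higgs fields $\chi$ can be included by replacing $N$ with
$N-|\chi|^2$. We may add to $w$ any invariant homogeneous cubic in $A$ and $\chi$ that
is at least quadratic in $\chi$. This changes neither $\partial_\Sigma w$ nor
$3w-z\cdot\partial_zw$. Hence $V\ge0$ still holds for all field values, and the vacua
(\ref{vacgut}) persist at $\chi=0$. Equation~(\ref{str}) gives
${\rm Str}\,{\cal M}^2=-4\,m_{3/2}^2$ for any such matter content. Two additional
neutral fields, with canonical K\"ahler potential and absent from $w$, would preserve
$V\ge0$ and give ${\rm Str}\,{\cal M}^2=0$ along the whole flat direction.

\vspace{1cm}
\noindent{\bf 4.}
The general model contains singlets, although they have no VEVs and no $F$-terms.
The $SU(5)$ model has no singlets, but has supersymmetric vacua. One of these two
features is unavoidable. Suppose that $G$ acts linearly with no singlets, and that
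$K$ and $w$ are invariant and regular at the origin. The covector
$\partial_iw+K_iw$ at the origin is invariant, so it vanishes, as do the $D$-terms.
Then $V(0)=-3e^K|w|^2$. If $V\ge0$, it follows that $w(0)=0$, and {\em the origin is
a supersymmetric Minkowski vacuum}. The singlet-free variant of [\ref{bfz}] escapes
this conclusion because it is singular at the origin.

It is also unavoidable that the gauge symmetry stays broken at $x=0$. Gauge
invariance means $\xi_a^i\cG_i+\ov{\xi_a^i\cG_i}=0$. Its covariant derivative is the
familiar identity (see e.g. [\ref{grs}])
\be
(\nabla_j\xi_a^i)\,\cG_i+\xi_a^i\,\nabla_i\cG_j+K_{j\ov\imath}\,\ov{\xi_a^i}=0 .
\ee
Consider any Minkowski vacuum with broken supersymmetry and vanishing $D$-terms.
The matrix $\nabla\xi_a$ is anti-Hermitian, so the first term has norm $\sqrt3\,Q_a$.
The third has norm $\|\xi_a\|$. Since $\xi_a^i\cG_i=0$, the second equals
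$\xi_a^iM_{ij}/m_{3/2}$, where $M_{ij}=m_{3/2}(\nabla_i\cG_j+\frac13\cG_i\cG_j)$ is the
chiral block of the fermion mass matrix. The heaviest spin-$1/2$ state therefore
obeys, for every broken generator,
\be
\label{bound}
m_{\max}\ \ge\ m_{3/2}\left(\frac{\sqrt3\,Q_a}{\|\xi_a\|}-1\right).
\ee
Hence {\em vacua on which $m_{3/2}$ and $Q_a$ stay bounded away from zero cannot
approach a regular point where $\xi_a=0$}. For the model (\ref{wbfz}) at small
$h=|H_1|=|H_2|$, the right-hand side behaves as $m_{3/2}/h$, which is the divergent
fermion mass found in [\ref{bfz}]. In the model (\ref{model}), the VEV of $u$ keeps
$\|\xi_a\|\ge\sqrt2\,v\,|T_an|$. The bound also shows that the large mass splittings
met in [\ref{bfz}] for electroweak breaking are model-independent, and supports the
application to grand unification.

The vacuum energy vanishes here in the same sense as in [\ref{bfz}]: the potential
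is non-negative, and is zero along a flat direction for a continuous range of
couplings. We have not derived the form of $w$ from a symmetry. In particular, each
model contains a normalization condition, namely $\min|q|=1$ or the relative
coefficient $\sqrt{30}$ of the first two terms in eq.~(\ref{wgut}). Its counterpart in
eq.~(\ref{wbfz}) is the unit coefficient of the square root. That coefficient is
tied in [\ref{bfz}] to an inversion exchanging two disjoint field domains, for which
we have no analogue. A similar relation in [\ref{dz}] follows from $N=2$
supergravity, and it would be interesting to find such an origin for ours.

The models are also not yet realistic. At fixed $v$, the charged multiplets that
are not absorbed by the Higgs effect have masses that scale with $m_{3/2}$, which
affects gauge coupling unification. The neutral fermion $\tilde Y$ is classically
massless. Gaugino masses, doublet-triplet splitting and the radiative
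determination of $x$ remain to be studied.

\newpage
\section*{Appendix}

{\em (i) Equations (\ref{master}) and (\ref{gdir}).}
The metric in the $z$ sector is
$K_{i\ov\jmath}=3(\delta_{ij}/N+\ov z_iz_j/N^2)$. A covector $b$ has squared norm
$\frac N3(|b|^2-|z\cdot b|^2)$, and the vector associated with its conjugate is
$\frac N3(\ov b-z\,\ov{z\cdot b})$. Taking $b=D_zw=\partial_zw+3w\ov z/N$ gives
eq.~(\ref{gdir}) and
\be
\label{zpart}
\|D_zw\|^2-3|w|^2=\frac N3\left(|\partial_zw|^2-|3w-z\cdot\partial_zw|^2\right),
\ee
from which eq.~(\ref{master}) follows.

\bigskip\noindent
{\em (ii) The polynomial $\phi$ and the bound (\ref{dgen}).}
Invariant real polynomials separate the orbits of a compact group, by polynomial
approximation and averaging. Thus $\cO$ is the common zero set of the ideal of
polynomials that vanish on it. For large enough $p$, the elements of this ideal of
degree at most $p$ generate it. They form a finite-dimensional representation of
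$G$. Choose a basis $P_j$, orthonormal for an invariant scalar product, and set
$\phi=\sum_jP_j^2$. This polynomial is invariant and non-negative, with zero set
$\cO$.

We use the following theorem of Whitney [\ref{whitney}]. If the $P_j$ generate the
ideal of a real algebraic set, and $\rho$ is the largest rank of their differentials
on that set, then the points where the rank is $\rho$ form a manifold of codimension
$\rho$. On $\cO$ the rank is constant, by $G$-invariance, so it equals the codimension
of $\cO$. The Hessian $2\sum_j(dP_j)^2$ of $\phi$ is therefore positive definite on
the normal space.

Let $\delta_0$ be the value of $\delta$ at $\epsilon=0$. For $|t|\ge1$ we still have
$\delta\ge\lambda^2-1$. For $|t|\le1$ and $|y|\le1/v$, dropping the term of order
$\epsilon^2$ gives
\be
\delta\ge\delta_0+2\epsilon\,|y|^2\,\re\left[(1-\ov t/2)\,\phi(y)\right].
\ee
Since $\phi$ has real coefficients,
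$\phi(y)=\phi(\alpha)+i\beta\cdot\nabla\phi(\alpha)+O(|\beta|^2)$, with $\phi(\alpha)\ge0$
and $\nabla\phi(\alpha)$ real. Thus
\be
\re\left[(1-\ov t/2)\,\phi(y)\right]\ge\tfrac12\phi(\alpha)
-C_0\left(|t|^2+|\beta|^2\right),
\ee
with $C_0$ independent of $\epsilon$. By eq.~(\ref{dtoy}), for small $\epsilon$,
\be
\delta\ge\tfrac14|\beta|^2+\tfrac12(\lambda^2-1)|t|^2+\epsilon\,|y|^2\phi(\alpha) .
\ee
The right-hand side vanishes only on $\cO$. Near $\cO$ it is at least a constant
times $|\beta|^2+{\rm dist}(\alpha,\cO)^2={\rm dist}(y,\cO)^2$. Compactness of the ball
$|y|\le1/v$ then gives eq.~(\ref{dgen}).

\bigskip\noindent
{\em (iii) Properties (a) and (d).}
Fix $\epsilon$ as above and let $0<\mu\le1$. We denote by $c$ and $C$ positive
constants, possibly different at each occurrence, that depend neither on the fields
nor on $\mu$. Let $\sigma$ be the Euclidean distance of $(z,u)$ from the compact set
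\be
\{\,z=(x\,n,0),\ u=v\,n\ :\ n\in\cO,\ |x|\le1\,\}.
\ee
On $|z|,|u|\le1$, the functions $\sigma$, $q$, $P$ and the derivatives of $q$ and $P$
are bounded. Since $P=0$ where $\sigma=0$, we have $|P|\le C\sigma$.

Put $u_1=(1+v)/2$. We first claim that
\be
\label{coerc}
\delta\ge c\,\sigma^2\quad(|u|\ge u_1),\qquad
\delta+|E|^2\ge c\,\sigma^2\quad(|u|\le u_1).
\ee
The first inequality follows from eq.~(\ref{dgen}), because $y$ stays away from $\cO$.
For the second, let $v\,n$ be a point of $v\cO$ nearest to $u$. Then
$|u-v\,n|\le C\sqrt\delta$. The function $E$ is smooth on $|z|\le1$, $|u|\le u_1$, so
$|E(z,v\,n)|\le|E(z,u)|+C\sqrt\delta$. By eq.~(\ref{eorbit}),
$|z-(x\,n,0)|\le C|E(z,v\,n)|$ for $x=n\cdot Z$. Adding these bounds gives
$\sigma\le C(\sqrt\delta+|E|)$, as claimed.

Now write $\Pi=\mu P^9$, $\Omega=\ell^3+Y\Pi$, $r=|Y|$ and $V_F=k^2|\omega|^2e^KU$.
Equation~(\ref{master}) reads
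\begin{gather}
U=\frac N3\left(|\partial_z\Omega|^2-|3\Omega-z\cdot\partial_z\Omega|^2\right)
+\|\partial_u\Omega+\kappa\Omega\|^2+|F|^2 , \label{ufull}\\
F=\tfrac13\left[(1+8r^2)\,\Pi+9\,\ov Y\ell^3\right].
\end{gather}
Suppose that $U\le0$ at some point. We show that, for small $\mu$, this point must
be one of the vacua.

By eq.~(\ref{zpart}), the first term of $U$ is at least $-3|\Omega|^2$. Hence
$|F|\le\sqrt3\,|\Omega|$, and the triangle inequality gives
\be
\left(1+8r^2-3\sqrt3\,r\right)|\Pi|\le\left(9+3\sqrt3\right)|\ell|^3 .
\ee
The bracket on the left is at least $5/32$, so $|\Pi|\le C|\ell|^3$. In particular
$\ell\ne0$, because $\ell$ and $P$ have no common zero. It also follows that
\be
\label{small}
|\Pi|+|\partial_z\Pi|+|\partial_u\Pi|\le C\mu|P|^8
=C\mu^{1/3}|\Pi|^{2/3}|P|^2\le C\mu^{1/3}|\ell|^2\sigma^2 .
\ee
Therefore
\be
\partial_z\Omega=\ell^2(3q+\theta_1),\qquad
3\Omega-z\cdot\partial_z\Omega=\ell^2(3+\theta_2),\qquad
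|\theta_{1,2}|\le C\mu^{1/3}\sigma^2 ,
\ee
and the first term of $U$ is at least $N|\ell|^4(3\delta-C\mu^{1/3}\sigma^2)$.

If $|u|\ge u_1$, we drop the second term of $U$. If $|u|\le u_1$, then $\kappa$ is
bounded and the K\"ahler norm in the $u$ sector is equivalent to the Euclidean one.
By eq.~(\ref{small}), $\partial_u\Omega+\kappa\Omega=\ell^2(E+\theta_3)$ with
$|\theta_3|\le C\mu^{1/3}\sigma^2$. The second term is non-negative and $N\le1$, so it is
at least $N|\ell|^4(c|E|^2-C\mu^{1/3}\sigma^2)$. In both cases eq.~(\ref{coerc}) gives
\be
0\ \ge\ U\ \ge\ N|\ell|^4\left(c-C\mu^{1/3}\right)\sigma^2+|F|^2 .
\ee
Choose $\mu$ so small that the bracket is positive. Then $\sigma=0$ and $F=0$. The
first condition gives $\Pi=0$, and the second then gives $Y=0$. Conversely, $U$ and
$V_D$ vanish when $\sigma=Y=0$. Since $V_D\ge0$ everywhere, this proves (a).

Near any one vacuum, $N$ and $|\ell|$ are bounded away from zero and
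$\Pi=O(\sigma^9)$. Equations~(\ref{ufull}) and (\ref{coerc}) give
\be
U=|\ell|^4\left(3N\delta+\|E\|^2\right)+9|\ell|^6|Y|^2+O(\sigma^8)
\ \ge\ c'\left(\sigma^2+|Y|^2\right),
\ee
with $c'>0$ depending on the vacuum. The Hessian of $V$ is thus positive definite
transversally to the set of vacua. The tangent directions to that set are $x$ and
the gauge orbit, which proves (d).

\bigskip\noindent
{\em (iv) The inequality $J\ge0$.}
For real $\alpha_1,\dots,\alpha_5$ with zero sum,
\be
\label{li}
30\sum_i\alpha_i^4\ge7\Big(\sum_i\alpha_i^2\Big)^2 ,
\ee
with equality only for multiples and permutations of $(2,2,2,-3,-3)$. This is known
from the study of adjoint Higgs potentials [\ref{liref}], and the proof is short. At a
minimum of $\sum\alpha_i^4$ subject to $\sum\alpha_i=0$ and $\sum\alpha_i^2=1$, all the
$\alpha_i$ are roots of one cubic with no quadratic term. They take two values, or three
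values with zero sum. Up to scale and order, the possibilities are
\[
(1,1,1,1,-4),\quad(2,2,2,-3,-3),\quad(0,0,0,1,-1),\quad(1,1,-1,-1,0).
\]
The corresponding ratios $\sum\alpha_i^4/(\sum\alpha_i^2)^2$ are $13/20$, $7/30$, $1/2$
and $1/4$.

Now let $A$ be complex and traceless, with eigenvalues $a_i=\alpha_i+i\beta_i$.
Multiplying $A$ by a phase, we may assume
$\Tr A^2=\sum(\alpha_i^2-\beta_i^2)\ge0$. Then
\be
30\,\Tr A^2A^{\dagger2}\ \ge\ 30\sum_i|a_i|^4\ \ge\ 30\sum_i\alpha_i^4
\ \ge\ 7\Big(\sum_i\alpha_i^2\Big)^2\ \ge\ 7\,(\Tr A^2)^2 .
\ee
The first step is Schur's inequality for $A^2$, which is an equality exactly when
$A^2$ is normal. Thus $J\ge0$. Moreover $J=0$ requires $A^2$ normal, all $\beta_i=0$,
and equality in eq.~(\ref{li}).

If all the $\alpha_i$ vanish, $A^2$ is normal and nilpotent, so $A^2=0$. Otherwise the
eigenvalues of $A$ are $b\,(2,2,2,-3,-3)$ with $b\ne0$. Then $A^2$ has two orthogonal
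eigenspaces, with eigenvalues $4b^2$ and $9b^2$, and $A$ preserves both. On each of
them $A$ is diagonalizable, since its square is a non-zero scalar, and has a single
eigenvalue. Hence $A$ is unitarily conjugate to a multiple of $n$. Conversely, $J=0$
in both cases by direct substitution.

\newpage
\section*{References}
\begin{enumerate}
\item\label{noscale}
E.~Cremmer, S.~Ferrara, C.~Kounnas and D.V.~Nanopoulos, Phys. Lett. B133 (1983) 61;\\
J.~Ellis, C.~Kounnas and D.V.~Nanopoulos, Nucl. Phys. B241 (1984) 406 and B247
(1984) 373;\\
R.~Barbieri, E.~Cremmer and S.~Ferrara, Phys. Lett. B163 (1985) 143.
\item\label{fkz}
S.~Ferrara, C.~Kounnas and F.~Zwirner, Nucl. Phys. B429 (1994) 589, hep-th/9405188.
The supertrace formula is in eqs.~(1.12)--(1.16).
\item\label{bfz}
A.~Brignole, F.~Feruglio and F.~Zwirner, Phys. Lett. B356 (1995) 500, hep-th/9504032.
\item\label{bz}
A.~Brignole and F.~Zwirner, Phys. Lett. B342 (1995) 117.
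\item\label{talk}
F.~Zwirner, hep-th/9511086.
\item\label{dz}
G.~Dall'Agata and F.~Zwirner, Phys. Rev. Lett. 111 (2013) 251601, arXiv:1308.5685.
\item\label{lz}
H.~Luo and F.~Zwirner, arXiv:1403.4942.
\item\label{cz}
D.~Ciupke and L.~Z\'arate, arXiv:1509.00855.
\item\label{enno}
J.~Ellis, B.~Nagaraj, D.V.~Nanopoulos, K.A.~Olive and S.~Verner, arXiv:1907.09123.
\item\label{witten}
E.~Witten, Phys. Lett. B105 (1981) 267.
\item\label{global}
S.~Dimopoulos and S.~Raby, Nucl. Phys. B219 (1983) 479;\\
K.~Agashe, Phys. Lett. B444 (1998) 61;\\
B.~Bajc, S.~Lavignac and T.~Mede, arXiv:1202.2845.
\item\label{klq}
C.~Kounnas, J.~Leon and M.~Quir\'os, Phys. Lett. B129 (1983) 67;\\
C.~Kounnas, D.V.~Nanopoulos and M.~Quir\'os, Phys. Lett. B129 (1983) 223.
\item\label{oraf}
L.~O'Raifeartaigh, Nucl. Phys. B96 (1975) 331.
\item\label{cklr}
J.J.M.~Carrasco, R.~Kallosh, A.~Linde and D.~Roest, Phys. Rev. D92 (2015) 041301.
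\item\label{fayet}
P.~Fayet, Phys. Lett. B70 (1977) 461.
\item\label{mp}
G.D.~Mostow, Ann. Math. 65 (1957) 432;\\
R.S.~Palais, J. Math. Mech. 6 (1957) 673.
\item\label{perazzo}
U.~Perazzo, Giornale di Matematiche (Battaglini) 38 (1900) 337.
\item\label{grs}
M.~G\'omez-Reino and C.A.~Scrucca, arXiv:0706.2785.
\item\label{whitney}
H.~Whitney, Ann. Math. 66 (1957) 545;\\
J.~Milnor, {\em Singular Points of Complex Hypersurfaces} (Princeton University
Press, 1968), section~2.
\item\label{liref}
L.-F.~Li, Phys. Rev. D9 (1974) 1723.
\end{enumerate}
\end{document}
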